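\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\db}{\bar\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Berger--Coburn phenomenon and analytic capacity]{IDA function, analytic capacity and the Berger--Coburn phenomenon on planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

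\begin{abstract}
For a bounded symbol $f$, the Hankel operators $H_f$ and $H_{\bar f}$ on the Fock space are compact together and Hilbert--Schmidt together. Both statements fail on the Bergman space of the disc, and the difference is usually attributed to Liouville's theorem. We determine when each statement holds, for a class of weighted Bergman spaces on arbitrary planar domains. The class includes the unweighted spaces of domains with uniformly perfect complement. The Hilbert--Schmidt statement holds if and only if the complement of the domain has analytic capacity zero, and the two norms are then equal. The compactness statement holds if and only if every blow-up of the domain at its boundary has this property. Neither statement implies the other, and the second one holds on some bounded domains. On complements of Ahlfors regular sets we also characterize the corresponding statement for all Schatten classes with $1<p<\infty$.
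\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $\Omega\subset\C$ be a domain and let $\omega$ be a positive continuous function on $\Omega$. We write $L^2_\omega:=L^2(\Omega,\omega\,dA)$, where $dA$ is area measure. The weighted Bergman space $A^2_\omega$ is the subspace of holomorphic functions, and $P$ is the orthogonal projection onto it. A symbol $f\in L^\infty(\Omega)$ defines the Hankel operator
$$H_fg:=(I-P)(fg),\qquad g\in A^2_\omega .$$
The choice $\Omega=\C$, $\omega=e^{-|z|^2}$ gives the Fock space, and $\omega\equiv1$ gives the unweighted Bergman space $A^2(\Omega)$.

Since $H_f=0$ for holomorphic $f$, one does not expect the size of $H_f$ to control that of $H_{\bar f}$. On the Fock space it does. For every bounded $f$,
\begin{enumerate}
\item[(A)] $H_f$ is compact if and only if $H_{\bar f}$ is compact (C.A. Berger and L.A. Coburn \cite{BC});
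\item[(B)] $H_f$ is Hilbert--Schmidt if and only if $H_{\bar f}$ is Hilbert--Schmidt (W. Bauer \cite{Ba});
\item[(C)] $H_f$ is in the Schatten class $S^p$ if and only if $H_{\bar f}$ is, where $1<p<\infty$ (Z. Hu and J.A. Virtanen \cite{HV1}, answering a question in \cite{XZ}).
\end{enumerate}
This is known as the Berger--Coburn phenomenon. It has been extended to weighted Fock spaces \cite{HV1,HV2}, to weak Schatten classes \cite{FWZ} and, in the case (B), to doubling Fock spaces \cite{AHV}. A recent study in terms of approximation numbers is \cite{LWX}. In all of these works the domain is $\C$ or $\C^n$.

On $A^2(\D)$ all three statements are false: by \cite{Ax}, a bounded holomorphic function outside the little Bloch space is a counterexample. K. Zhu \cite{Zhu} suggested that the reason for the difference is the absence of nonconstant bounded holomorphic functions on $\C$. R. Hagger and J.A. Virtanen \cite{HaV} later gave a proof of (A) in which Liouville's theorem is the decisive step. The plane and the disc are, however, only two extreme cases. Let us call a domain \emph{Liouville} if every bounded holomorphic function on it is constant.

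\begin{problem}\label{problem}
For which domains and weights does the Berger--Coburn phenomenon hold? Is it equivalent to the Liouville property?
\end{problem}

Many Liouville domains have an infinite-dimensional unweighted Bergman space, for instance the complement of the middle-thirds Cantor set. We know of no earlier treatment of Problem \ref{problem} for general domains, and of no earlier example of a nontrivial unweighted Bergman space on which (A) or (B) holds.

\subsection{Our results}
We solve Problem \ref{problem} for (A) and (B) in the following class of spaces. Let $K$ be the reproducing kernel of $A^2_\omega$, and put $k_z:=K(\cdot,z)/\sqrt{K(z,z)}$.

\begin{definition}\label{admissible}
The weight $\omega$ is \emph{admissible} if $K(z,z)>0$ on $\Omega$ and there are a $1$-Lipschitz function $\tau:\C\to[0,\infty)$ with $\{\tau>0\}=\Omega$ and a constant $\eta\in(0,1/2]$ such that:
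\begin{enumerate}
\item[(W1)] $|k_z(w)|^2\omega(w)\asymp\tau(z)^{-2}$ whenever $z\in\Omega$ and $|w-z|<\eta\tau(z)$;
\item[(W2)] if $\tau g\in L^2_\omega$, then $\db u=g$ has a solution with $\|u\|_{L^2_\omega}\lesssim\|\tau g\|_{L^2_\omega}$.
\end{enumerate}
\end{definition}

These are the properties on which the theory of the class $\mathcal W^*$ in \cite{BEMN,FWZ} rests, except that we allow $\tau$ to be unbounded. Proposition \ref{examples} shows that every planar domain carries admissible weights. It also shows that $\omega\equiv1$ is admissible when $\C\setminus\Omega$ is uniformly perfect.

Our first result says that for the Hilbert--Schmidt class the Liouville property is exactly what is needed, whatever the weight.

\begin{theorem}\label{HS}
Let $\omega$ be an admissible weight on a domain $\Omega\subset\C$. The following are equivalent:
\begin{enumerate}
\item $\Omega$ is Liouville, that is, every compact subset of $\C\setminus\Omega$ has analytic capacity zero;
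\item for every $f\in L^\infty(\Omega)$, $H_f\in S^2$ if and only if $H_{\bar f}\in S^2$;
\item $\|H_f\|_{S^2}=\|H_{\bar f}\|_{S^2}$ for every $f\in L^\infty(\Omega)$.
\end{enumerate}
\end{theorem}

For compactness, the Liouville property has to be imposed on other domains. We write $z_k\to\partial_\infty\Omega$ if the sequence $z_k\in\Omega$ eventually leaves every compact subset of $\Omega$.

\begin{definition}\label{limitdef}
Suppose that $z_k\to\partial_\infty\Omega$ and that the $1$-Lipschitz functions
$$\tau_k(\zeta):=\frac{\tau(z_k+\tau(z_k)\zeta)}{\tau(z_k)}$$
converge locally uniformly on $\C$ to a function $\tau_\infty$. The component $\Omega_\infty$ of $\{\tau_\infty>0\}$ that contains $0$ is called a \emph{limit domain}.
\end{definition}

Every sequence $z_k\to\partial_\infty\Omega$ has a subsequence of this kind. In the unweighted case $\tau$ is the distance to $\C\setminus\Omega$, so the limit domains are blow-ups of $\Omega$ in the usual sense.

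\begin{theorem}\label{compact}
Let $\omega$ be an admissible weight on a domain $\Omega\subset\C$. The following are equivalent:
\begin{enumerate}
\item every limit domain is Liouville;
\item for every $f\in L^\infty(\Omega)$, $H_f$ is compact if and only if $H_{\bar f}$ is compact.
\end{enumerate}
\end{theorem}

For the Fock space $\tau\equiv1$ and the only limit domain is $\C$, so we recover (A) and (B). In general the two criteria are independent. In particular, the Liouville property of $\Omega$ is neither sufficient nor necessary for (A).

\begin{coro}\label{independent}
\begin{enumerate}
\item There is a Liouville domain $\Omega$ such that {\rm(B)} holds and {\rm(A)} fails on $A^2(\Omega)$. The same happens for a subharmonic weight $e^{-\varphi}$ on $\C$ with $\Delta\varphi$ positive and bounded.
\item There is a bounded domain $\Omega$ such that {\rm(A)} holds and {\rm(B)} fails on $A^2(\Omega)$.
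\item There is a domain $\Omega$ such that $A^2(\Omega)$ is infinite-dimensional and {\rm(A)}, {\rm(B)} and {\rm(C)} all hold on it.
\end{enumerate}
\end{coro}

Our last result concerns (C) and the decay of the singular values $s_n$. An unbounded closed set $E\subset\C$ is \emph{$d$-regular} if its Hausdorff measure satisfies $\mathcal H^d(E\cap D(x,s))\asymp s^d$ for all $x\in E$ and $s>0$.

\begin{theorem}\label{regular}
Let $E$ be $d$-regular with $0<d<2$, and suppose that $\Omega=\C\setminus E$ is connected. For Hankel operators on $A^2(\Omega)$ with bounded symbols, the following are equivalent:
\begin{enumerate}
\item for some $p\in(1,\infty)$, $H_f\in S^p$ implies $H_{\bar f}\in S^p$;
\item for every $p\in(1,\infty)$, $\|H_{\bar f}\|_{S^p}\asymp\|H_f\|_{S^p}$;
\item either $d<1$, or $d=1$ and $E$ is purely unrectifiable.
\end{enumerate}
Suppose that these hold. If $\rho:(0,\infty)\to(0,\infty)$ is such that $\rho(x)/x^\alpha$ is increasing and $\rho(x)/x^\beta$ is decreasing for some $0<\alpha\le\beta<1$, then
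\begin{equation}\label{decay}
s_n(H_f)\lesssim1/\rho(n)\ \text{ for all }n\quad\Longleftrightarrow\quad s_n(H_{\bar f})\lesssim1/\rho(n)\ \text{ for all }n.
\end{equation}
\end{theorem}

\begin{remark}
Two cases of Problem \ref{problem} are not settled here. We do not treat $\omega\equiv1$ when the complement fails to be uniformly perfect. For $p\ne2$ we obtain a necessary and sufficient condition only in the setting of Theorem \ref{regular}.
\end{remark}

\subsection{Difficulties and our strategy}
Our starting point is the main idea of Z. Fan, X. Wang and Z. Zeng \cite{FWZ}, which builds on \cite{Lu,HV2,BEMN}. They compare the singular values of $H_f$, through all convex functions at once, with the rearrangement of the IDA function of $f$, that is, of its local distance to holomorphic functions. This reduces our problem to a question about a bounded regularization $F$ of the symbol: does the size of $\db F$ control the size of $\partial F$?

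On the whole plane the answer comes from the Beurling transform, as in \cite{HV1,FWZ}. On a domain there is a new difficulty. As a distribution on $\C$, $\db F$ may have a part supported on $\C\setminus\Omega$, and the Hankel operator does not see this part. Subtracting a Cauchy transform from $F$ gives a holomorphic function, but that function need not be bounded, so the Liouville property does not apply to it. We show that it is large only on a set of small length content. Tolsa's semiadditivity theorem then allows us to add this set to the complement, and the hidden part of $\db F$ disappears. Equality of the Hilbert--Schmidt norms comes from a trace argument of Helton--Howe type.

For compactness we rescale the symbol near the boundary. This is a geometric version of the limit operator argument in \cite{HaV}. The new feature is that a bounded holomorphic function on a limit domain can be transplanted back to $\Omega$, even if $\Omega$ itself carries none.

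\subsection{Organization of our paper}
Section \ref{prelim} contains the examples of admissible weights, the facts on analytic capacity that we use, and two technical lemmas. Section \ref{IDA} compares singular values with the IDA function. Theorem \ref{HS} is proved in Section \ref{secHS}, Theorem \ref{compact} in Section \ref{seccompact}, and Theorem \ref{regular} in Section \ref{secregular}. Section \ref{secexamples} gives the examples of Corollary \ref{independent}.

\section{Preliminaries}\label{prelim}
\subsection{Notation}
We write $X\lesssim Y$ if $X\le CY$ with a constant $C$ that depends only on the fixed data, and $X\asymp Y$ if also $Y\lesssim X$. We put $E:=\C\setminus\Omega$ and $\delta(z):=\dist(z,E)$. If $\tau$ is as in Definition \ref{admissible}, then $\tau\le\delta$, and we set
$$D_r(z):=D(z,r\tau(z)),\qquad d\lambda:=\frac{dA}{\tau^2}.$$
For $w\in D_r(z)$ we have $|\tau(w)/\tau(z)-1|<r$. More generally, along a path of length $L$ in the metric $|dz|/\tau$, the function $\tau$ changes by a factor of at most $e^L$. Hence balls of this metric are relatively compact in $\Omega$.

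The non-increasing rearrangement of $|u|$ with respect to $\lambda$ is denoted by $u^*$. The local mean and the IDA function are
$$M_r(u)(z):=\Big(\fint_{D_r(z)}|u|^2dA\Big)^{1/2},\qquad G_r(f)(z):=\inf_{h\in{\rm Hol}(D_r(z))}M_r(f-h)(z).$$

\subsection{Singular values}
For a bounded operator $T$ and $n\ge1$, let $s_n(T):=\inf\{\|T-R\|:{\rm rank}\,R<n\}$. For $t>0$ put
$$\Sigma_t(T):=\int_0^ts_{\lceil x\rceil}(T)\,dx .$$
If $N$ is an integer, then $\Sigma_N(T)$ is the supremum of $|\Tr(TX)|$ over all contractions $X$ of rank at most $N$. Since $\Sigma_t$ is affine between integers, each $\Sigma_t$ is a norm. If $\|T_1g\|\le\|T_2g\|$ for all $g$, then $s_n(T_1)\le s_n(T_2)$.

\subsection{Admissible weights}
We call a nonempty closed set $E\subset\C$ \emph{uniformly perfect} if there is $c>0$ such that, for all $x\in E$ and $s>0$, some $y\in E$ satisfies $cs\le|y-x|\le s$. Such a set is unbounded. Compact sets that satisfy the condition for $s\le{\rm diam}\,E$ reduce to this case by a M\"obius map, because unweighted Hankel operators are conformally invariant.

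By \cite{Po}, a uniformly perfect set satisfies ${\rm cap}(E\cap\overline{D(x,s)})\gtrsim s$ for $x\in E$ and $s>0$, where cap is logarithmic capacity. By \cite{An}, this implies Hardy's inequality
\begin{equation}\label{hardy}
\int_\Omega\frac{|v|^2}{\delta^2}\,dA\lesssim\int_\Omega|\nabla v|^2dA,\qquad v\in C_c^\infty(\Omega).
\end{equation}
We also use H\"ormander's theorem \cite{Ho}: if $\phi$ is subharmonic on $\Omega$ and $\Delta\phi\ge m$ for a positive continuous function $m$, then $\db u=g$ has a solution with $\int|u|^2e^{-\phi}\le4\int|g|^2m^{-1}e^{-\phi}$, provided that the right side is finite.

\begin{proposition}\label{examples}
\begin{enumerate}
\item If $E$ is uniformly perfect, then $\omega\equiv1$ is admissible with $\tau=\delta$.
\item Let $\tau\ge0$ be $1$-Lipschitz with $\{\tau>0\}=\Omega$. If $\varphi\in C^2(\Omega)$ and $\Delta\varphi\asymp\tau^{-2}$, then $\omega=e^{-\varphi}$ is admissible with this $\tau$.
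\end{enumerate}
\end{proposition}

The equation $\Delta\varphi=\tau^{-2}$ can be solved on any domain, so (2) applies to every $\Omega$.

\begin{proof}
In case (1), \eqref{hardy} gives $|\int gv\,dA|\lesssim\|\delta g\|_{L^2}\|\db v\|_{L^2}$ for $v\in C_c^\infty(\Omega)$, and (W2) follows from the Hahn--Banach theorem. In case (2), (W2) is H\"ormander's theorem.

In both cases $\log\omega$ differs on $D_{1/2}(z)$ from a harmonic function by a uniformly bounded amount. So there is a zero-free $e_z\in{\rm Hol}(D_{1/2}(z))$ with $|e_z|^2\omega\asymp1$. By Cauchy's estimates, $|k_z/e_z|\lesssim\tau(z)^{-1}$ and $|(k_z/e_z)'|\lesssim\tau(z)^{-2}$ on $D_{1/4}(z)$. Thus (W1) holds for small $\eta$ as soon as
\begin{equation}\label{diag}
K(z,z)\omega(z)\gtrsim\tau(z)^{-2}.
\end{equation}

(1) Let $s=\delta(z)$. Choose $x,y\in E$ with $|x-z|=s$ and $cs\le|y-x|\le s$. Let $\mu_1,\mu_2$ be the equilibrium measures of $E\cap\overline{D(x,\varepsilon s)}$ and $E\cap\overline{D(y,\varepsilon s)}$, and put $g(w):=\int(w-\zeta)^{-1}d(\mu_1-\mu_2)(\zeta)$. Then $\|g\|^2_{L^2(\C)}$ is a constant multiple of the logarithmic energy of $\mu_1-\mu_2$. By the capacity bound, this energy is at most $C_\varepsilon$. Moreover $|g(z)|\ge c/(2s)-O(\varepsilon/s)$. Fixing a small $\varepsilon$ gives \eqref{diag}.

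(2) The ball of radius $R\ge 2$ about $z$ in the metric $|dz|/\tau$ contains at least $R-2$ disjoint discs $D_{1/4}(w)$, each of $\lambda$-measure comparable to $1$. Fix $R$ large, and let $\mu$ be the normalized restriction of $\lambda$ to this ball. Then $4\pi\mu\le\frac12\Delta\varphi\,dA$. Also $\mu$ is supported in $D(z,C\tau(z))$ and has density $O(\tau(z)^{-2})$. Therefore
$$\psi(w):=2\log|w-z|-2\int\log|w-\zeta|\,d\mu(\zeta)$$
satisfies $\psi\le C$ everywhere, $\psi\ge-C$ off $D_{1/4}(z)$, and $\Delta(\varphi+\psi)\ge\frac12\Delta\varphi$.

Take $\chi\in C_c^\infty(D_{1/2}(z))$ with $\chi=1$ on $D_{1/4}(z)$ and $|\nabla\chi|\lesssim1/\tau(z)$. Solve $\db u=e_z\db\chi$ with $\int|u|^2e^{-\varphi-\psi}\lesssim\tau(z)^2$. The function $u$ is holomorphic near $z$, and $u(z)=0$ because $e^{-\psi}$ is not integrable there. So $g:=\chi e_z-u$ is holomorphic, $\|g\|\lesssim\tau(z)$, and $|g(z)|^2\omega(z)\asymp1$. This gives \eqref{diag}.
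\end{proof}

\subsection{Analytic capacity}\label{capacity}
The analytic capacity $\gamma(X)$ of a compact set $X$ is the supremum of $|g'(\infty)|$ over all $g\in{\rm Hol}(\C\setminus X)$ with $|g|\le1$. It is monotone, and a closed disc of radius $s$ has capacity $s$. Sets of length zero have capacity zero, and sets of positive area have positive capacity (see \cite{To2}). We use two deep theorems.
\begin{itemize}
\item \emph{Semiadditivity} \cite{To}. There is an absolute constant $C$ such that $\gamma(X)\le C\sum_j\gamma(X_j)$ whenever a compact set $X$ is covered by countably many compact sets $X_j$.
\item \emph{Sets of finite length} \cite{Da} (see also \cite{MMV,To2}). A compact set of finite length has analytic capacity zero if and only if it is purely unrectifiable, that is, it meets every rectifiable curve in a set of length zero.
\end{itemize}

\subsection{Technical lemmas}
From now on $\omega$ is admissible and $r$ is a fixed number in $(0,\eta/4]$. Constants may depend on $r$. The first lemma is a version of Luecking's decomposition \cite{Lu} that preserves boundedness and commutes with complex conjugation.

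Fix a smooth radial function $\theta\ge0$ that is supported in $\D$ and has integral $1$. The \emph{regularization} of $f\in L^\infty(\Omega)$ is
$$F(z):=\int_\D f\big(z+\tfrac r8\tau(z)\xi\big)\,\theta(\xi)\,dA(\xi).$$

\begin{lemma}\label{decomposition}
The function $F$ is locally Lipschitz, and $|F|+\tau|\nabla F|\lesssim\|f\|_\infty$. If $f$ is holomorphic, then $F=f$. For all $z\in\Omega$,
\begin{align}
\operatorname*{ess\,sup}_{D_{r/2}(z)}\tau|\db F|+M_{r/2}(f-F)(z)&\lesssim G_r(f)(z),\label{dec1}\\
G_{r/4}(\bar f)(z)&\lesssim G_r(f)(z)+\fint_{D_{r/2}(z)}\tau|\partial F|\,dA.\label{dec2}
\end{align}
\end{lemma}

\begin{proof}
We have $F(w)=\int\kappa(w,\zeta)f(\zeta)\,dA(\zeta)$, where $\kappa(w,\cdot)$ is supported in $D_{r/8}(w)$ and $|\kappa|+\tau(w)|\nabla_w\kappa|\lesssim\tau(w)^{-2}$. This gives the first assertion. The second is the mean value property.

Let $h\in{\rm Hol}(D_r(z))$. For $w\in D_{r/2}(z)$ we have $D_{r/8}(w)\subset D_r(z)$, so $F-h$ is the regularization of $f-h$ there. Hence
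\begin{equation}\label{Fh}
|F-h|+\tau|\nabla(F-h)|\lesssim M_r(f-h)(z)\quad\text{a.e. on }D_{r/2}(z).
\end{equation}
Since $\db h=0$, taking the infimum over $h$ gives \eqref{dec1}. Next, we compare $\bar f$ with the constant $\overline{h(z)}$ and use the subharmonicity of $|h'|$:
$$G_{r/4}(\bar f)(z)\lesssim M_r(f-h)(z)+\tau(z)\sup_{D_{r/4}(z)}|h'|\lesssim M_r(f-h)(z)+\fint_{D_{r/2}(z)}\tau|h'|\,dA.$$
By \eqref{Fh}, we may replace $h'$ by $\partial F$ in the last integral. This proves \eqref{dec2}.
\end{proof}

Choose a maximal family of points $z_\nu\in\Omega$ for which the discs $D_{r/16}(z_\nu)$ are disjoint. Then the discs $D_{r/4}(z_\nu)$ cover $\Omega$, the discs $U_\nu:=D_{2r}(z_\nu)$ have bounded overlap, and $z_\nu\to\partial_\infty\Omega$. Partition $\Omega$ into measurable sets $Q_\nu$ with $D_{r/16}(z_\nu)\subset Q_\nu\subset D_{r/4}(z_\nu)$. Then $\lambda(Q_\nu)\asymp1$, and
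\begin{equation}\label{inclusions}
D_{r/4}(z_\nu)\subset D_r(z)\subset U_\nu\qquad\text{for }z\in Q_\nu .
\end{equation}
Let $\{m_\nu\}$ be a bounded nonnegative sequence with rearrangement $m_1^*\ge m_2^*\ge\cdots$. Since $\lambda(Q_\nu)\asymp1$,
\begin{equation}\label{step}
\int_0^t\Big(\sum_\nu m_\nu\chi_{Q_\nu}\Big)^*(x)\,dx\asymp\int_0^tm^*_{\lceil x\rceil}\,dx,\qquad t>0.
\end{equation}

For a bounded function $u$, define $J_u:A^2_\omega\to L^2_\omega$ by $J_ug:=ug$.

\begin{lemma}\label{embedding}
We have $\Sigma_t(J_u)\lesssim\int_0^tM_r(u)^*(x)\,dx$ for all $t>0$, and $\|J_u\|_{S^2}\asymp\|u\|_{L^2(d\lambda)}$.
\end{lemma}

\begin{proof}
The second assertion follows from $\|J_u\|^2_{S^2}=\int|u(z)|^2K(z,z)\omega(z)\,dA(z)$ and (W1). For the first, note that $k_{z_\nu}$ has no zero on $U_\nu$. So we can expand $g\in A^2_\omega$ there as
$$g(w)=k_{z_\nu}(w)\sum_{j\ge0}c_{\nu j}(g)\Big(\frac{w-z_\nu}{r\tau(z_\nu)}\Big)^j .$$
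By (W1) and Cauchy's estimates, $|c_{\nu j}(g)|^2\lesssim\int_{U_\nu}|g|^2\omega\,dA$. Hence
\begin{equation}\label{bessel}
\sum_\nu|c_{\nu j}(g)|^2\lesssim\|g\|^2\quad\text{uniformly in }j.
\end{equation}
We have $J_u=\sum_jJ^{(j)}$, where
$$J^{(j)}g:=\sum_\nu c_{\nu j}(g)\,e_{\nu j},\qquad e_{\nu j}(w):=\chi_{Q_\nu}(w)u(w)k_{z_\nu}(w)\Big(\frac{w-z_\nu}{r\tau(z_\nu)}\Big)^j .$$
For fixed $j$, the functions $e_{\nu j}$ have disjoint supports. By (W1) and \eqref{inclusions}, $\|e_{\nu j}\|\lesssim4^{-j}m_\nu$ with $m_\nu:=\inf_{Q_\nu}M_r(u)$. Together with \eqref{bessel}, this gives $s_n(J^{(j)})\lesssim4^{-j}m_n^*$. We sum over $j$ and apply \eqref{step}.
\end{proof}

\section{Singular values and the IDA function}\label{IDA}
The next proposition is the trace inequality of \cite[Section 4]{FWZ}, written in terms of partial sums rather than convex functions. We include a proof because our weights are more general. We will use several times that
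\begin{equation}\label{domination}
\|H_bg\|\le\|J_bg\|\qquad\text{and}\qquad\|H_bg\|\lesssim\|J_{\tau\db b}\,g\|.
\end{equation}
Here $b$ is bounded, and in the second inequality $b$ is also locally Lipschitz with $\tau\db b$ bounded. To see the second inequality, solve $\db u=g\db b$ by (W2). Then $bg-u\in A^2_\omega$, and so $\|H_bg\|\le\|u\|$.

\begin{proposition}\label{kyfan}
For all $f\in L^\infty(\Omega)$ and $t>0$,
$$\Sigma_t(H_f)\asymp\int_0^tG_r(f)^*(x)\,dx .$$
Consequently, $\|H_f\|_{S^p}\asymp\|G_r(f)\|_{L^p(d\lambda)}$ for $1<p<\infty$. Moreover, $H_f$ is compact if and only if $G_r(f)(z)\to0$ as $z\to\partial_\infty\Omega$.
\end{proposition}

\begin{proof}
Write $H_f=H_F+H_{f-F}$. By \eqref{domination},
$$\Sigma_t(H_f)\lesssim\Sigma_t(J_{\tau\db F})+\Sigma_t(J_{f-F}).$$
The upper bound follows from Lemma \ref{embedding}, applied with $r/2$, and \eqref{dec1}.

For the lower bound, let $v_\nu$ be the component of $fk_{z_\nu}$ in $L^2(U_\nu,\omega\,dA)$ that is orthogonal to the holomorphic functions. We extend it by zero. By (W1) and \eqref{inclusions},
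$$\|v_\nu\|\asymp G_{2r}(f)(z_\nu)\gtrsim m_\nu:=\sup_{Q_\nu}G_r(f).$$
Put $e_\nu:=v_\nu/\|v_\nu\|$, or $e_\nu:=0$ if $v_\nu=0$. Since $e_\nu\perp A^2_\omega$, we have $\langle H_fk_{z_\nu},e_\nu\rangle=\|v_\nu\|$.

The family $\{e_\nu\}$ is a Bessel sequence because the $U_\nu$ have bounded overlap. The family $\{k_{z_\nu}\}$ is a Bessel sequence by \eqref{bessel}, since $c_{\nu0}(g)=\langle g,k_{z_\nu}\rangle$. So for any set $I$ of $N$ indices, the operator $X:=\sum_{\nu\in I}\langle\cdot,e_\nu\rangle k_{z_\nu}$ has rank at most $N$ and norm $O(1)$. Therefore
\begin{equation}\label{lower}
\sum_{\nu\in I}m_\nu\lesssim\Tr(H_fX)\lesssim\Sigma_N(H_f),
\end{equation}
and \eqref{step} gives the lower bound.

The $S^p$ estimate now follows from the Hardy--Littlewood--P\'olya inequality. If $H_f$ is compact, then $\Sigma_N(H_f)=o(N)$. So $m_\nu\to0$ by \eqref{lower}, which means that $G_r(f)\to0$ at $\partial_\infty\Omega$. Conversely, if $G_r(f)\to0$ at $\partial_\infty\Omega$, then $G_r(f)^*(x)\to0$ as $x\to\infty$. Hence $s_N(H_f)\le\Sigma_N(H_f)/N\to0$.
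\end{proof}

If $f$ is bounded and holomorphic, then \eqref{dec1} applied to $\bar f$ gives $\tau|f'|\lesssim G_r(\bar f)$. Thus
\begin{equation}\label{holo}
H_f=0\qquad\text{and}\qquad\int_\Omega|f'|^p\tau^{p-2}dA\lesssim\|H_{\bar f}\|^p_{S^p},\quad1<p<\infty .
\end{equation}

\section{The Hilbert--Schmidt class}\label{secHS}
\subsection{Removable singularities for the $\db$-equation}
Suppose that $\Omega$ is Liouville. Then $\Omega$ is unbounded, so it lies in the unbounded component of the complement of any compact set $X\subset E$. Hence $\gamma(X)=0$. The following lemma is the key step. Its case $\psi=0$ gives the converse, so the two formulations of Theorem \ref{HS}(1) agree.

\begin{lemma}\label{removable}
Suppose that every compact subset of $E$ has analytic capacity zero, so that in particular $E$ has area zero. Let $F\in L^\infty(\C)$ and $\psi\in L^q_{\rm loc}(\C)$ with $q>1$. If $\db F=\psi$ in $\Omega$ in the sense of distributions, then $\db F=\psi$ in $\C$.
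\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(\C)$ with support in $D(0,R)$. Put $E_0:=E\cap\supp\phi$ and $\Psi:=\phi\psi+F\db\phi\in L^q(\C)$. We have to show that $\int\Psi\,dA=0$. Define
$$h(z):=\phi(z)F(z)-\frac1\pi\int\frac{\Psi(w)}{z-w}\,dA(w),\qquad I(z):=\int\frac{|\Psi(w)|}{|z-w|}\,dA(w).$$
The distribution $\db h=\phi\,(\db F-\psi)$ is supported in $E_0$. So, after a change on a null set, $h$ is holomorphic off $E_0$. It vanishes at infinity, and $|h'(\infty)|=\frac1\pi|\int\Psi\,dA|$.

The average of $|\cdot-w|^{-1}$ over any disc centered at $z$ is at most $C|z-w|^{-1}$. The mean value property of $h$ therefore gives
\begin{equation}\label{hI}
|h(z)|\le\|\phi F\|_\infty+CI(z)\qquad\text{for every }z\notin E_0 .
\end{equation}
Suppose that a point $z$ satisfies $\int_{D(z,s)}|\Psi|^qdA\le\Lambda s$ for all $s\le R$. We split the integral $I(z)$ into dyadic annuli and use H\"older's inequality:
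\begin{equation}\label{Ibound}
I(z)\le\frac{\|\Psi\|_1}R+C\sum_{j\ge0}(2^{-j}R)^{1-1/q}\Lambda^{1/q}\le\frac{\|\Psi\|_1}R+C_{R,q}\Lambda^{1/q}.
\end{equation}

Let $t$ be large, and let $V_t:=\{z\notin E_0:|h(z)|\ge t\}$. By \eqref{hI} and \eqref{Ibound}, each $z\in V_t$ is the center of a disc of some radius $s\le R$ on which $\int|\Psi|^qdA>c\,t^qs$. Here $c>0$ does not depend on $t$. By Vitali's covering lemma, $V_t$ is covered by countably many closed discs whose radii sum to at most $Ct^{-q}\|\Psi\|_q^q$.

The set $X_t:=E_0\cup V_t$ is compact, and $h/t$ is holomorphic and bounded by $1$ on its complement. Since $\gamma(E_0)=0$, semiadditivity gives
$$|h'(\infty)|\le t\,\gamma(X_t)\le Ct^{1-q}\|\Psi\|_q^q .$$
We let $t\to\infty$ and conclude that $\int\Psi\,dA=0$.
\end{proof}

\subsection{From $H_f$ to $H_{\bar f}$}
Let $\mathcal B$ be the Beurling transform, which satisfies $\mathcal B(\db v)=\partial v$ for $v\in C_c^\infty(\C)$. We need the following facts about a Muckenhoupt weight $w\in A_p(\C)$, $1<p<\infty$ (see \cite[Chapter 7]{Gr}). The operator $\mathcal B$ is bounded on $L^p(w)$. We have $L^p(w)\subset L^q_{\rm loc}$ for some $q>1$, and $w(\C)=\infty$. Finally, $\fint_D|g|\,dA\lesssim w(D)^{-1/p}\|g\|_{L^p(w)}$ for every disc $D$. Theorem \ref{HS} uses only the case $p=2$, $w\equiv1$.

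\begin{proposition}\label{transfer}
Suppose that $\Omega$ is Liouville, $1<p<\infty$, and $w:=\tau^{p-2}\in A_p(\C)$. Let $f\in L^\infty(\Omega)$ with $H_f\in S^p$, and let $F$ be its regularization. Then the distributional derivatives of $F$ on $\C$ belong to $L^p(w)$, they satisfy $\partial F=\mathcal B(\db F)$, and
$$\|H_{\bar f}\|_{S^p}\lesssim\|H_f\|_{S^p}.$$
\end{proposition}

\begin{proof}
Let $\psi$ be the function $\db F$ on $\Omega$. It is defined almost everywhere on $\C$. By \eqref{dec1} and Proposition \ref{kyfan},
$$\|\psi\|_{L^p(w)}=\|\tau\psi\|_{L^p(d\lambda)}\lesssim\|H_f\|_{S^p}.$$
Lemma \ref{removable} shows that $\db F=\psi$ on $\C$.

The identity $\db\mathcal B\psi=\partial\psi$ holds for test functions, and by density for all $\psi\in L^p(w)$. Hence the distribution $g:=\partial F-\mathcal B\psi$ is an entire function. We integrate it against $R^{-2}\theta((\cdot-z)/R)$ and obtain
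$$|g(z)|\lesssim\frac{\|F\|_\infty}R+w(D(z,R))^{-1/p}\|\mathcal B\psi\|_{L^p(w)}\longrightarrow0\qquad(R\to\infty).$$
So $\partial F=\mathcal B\psi$, and $\|\tau\partial F\|_{L^p(d\lambda)}\lesssim\|H_f\|_{S^p}$.

By Fubini's theorem, averaging over the discs $D_{r/2}(z)$ is a bounded operator on $L^p(d\lambda)$. Thus \eqref{dec2} gives $\|G_{r/4}(\bar f)\|_{L^p(d\lambda)}\lesssim\|H_f\|_{S^p}$. We finish by applying Proposition \ref{kyfan} with $r/4$.
\end{proof}

\subsection{A trace identity}
Let $\mathcal D$ be the algebra of all $f\in L^\infty(\Omega)$ for which
$$[f]:=\|Pf-fP\|_{S^2}=\big(\|H_f\|_{S^2}^2+\|H_{\bar f}\|_{S^2}^2\big)^{1/2}<\infty .$$
By \eqref{domination} and Lemma \ref{embedding},
\begin{equation}\label{seminorm}
[b]\lesssim\|b\|_{L^2(d\lambda)}\qquad\text{and}\qquad[b]\lesssim\|\nabla b\|_{L^2(\Omega)} .
\end{equation}
The first bound holds for bounded $b$. The second holds for bounded locally Lipschitz $b$ with $\tau\nabla b$ bounded, in particular for $b\in C_c^\infty(\C)$.

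Let $T_f:=PJ_f$ be the Toeplitz operator. For $a,b\in\mathcal D$, the operator $T_{ab}-T_aT_b=H_{\bar a}^*H_b$ is of trace class. So we may define
$$\sigma(a,b):=\Tr(T_aT_b-T_bT_a)=\Tr(H_{\bar b}^*H_a-H_{\bar a}^*H_b).$$
This form is bilinear and antisymmetric, and
\begin{equation}\label{sigma}
|\sigma(a,b)|\le[a][b],\qquad\sigma(\bar f,f)=\|H_{\bar f}\|^2_{S^2}-\|H_f\|^2_{S^2}.
\end{equation}
The commutator of a trace class operator with a bounded operator has trace zero. This has two consequences. First, $\sigma(a,b)=0$ if $a$ has compact support in $\Omega$, because $T_a$ is then of trace class. Second, the commutator identity $[A,BC]=[AB,C]+[CA,B]$ gives
\begin{equation}\label{leibniz}
\sigma(a,bc)=\sigma(ab,c)+\sigma(ac,b).
\end{equation}
The representation of $\sigma$ in the next proof is due to Helton and Howe \cite{HH}.

\begin{lemma}\label{vanishing}
If $E$ has area zero, then $\sigma(a,b)=0$ for all $a,b\in C_c^\infty(\C)$.
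\end{lemma}

\begin{proof}
Suppose first that $a$ and $b$ have disjoint supports. Choose $c\in C_c^\infty(\C)$ with $bc=b$ and $ac=0$. Then \eqref{leibniz} gives $\sigma(a,b)=0$.

For $a\in C_c^\infty(\C)$ and $b\in C^\infty(\C)$ we may therefore define $\sigma(a,b):=\sigma(a,\chi b)$, where $\chi$ is any test function equal to $1$ near $\supp a$. The rule \eqref{leibniz} remains valid, and it gives $\sigma(a,1)=0$. Write $z=x+iy$, and put $L_1(a):=\sigma(a,x)$ and $L_2(a):=\sigma(a,y)$. By \eqref{seminorm} and \eqref{sigma}, $L_1$ and $L_2$ are distributions in the Sobolev space $H^{-1}_{\rm loc}(\C)$. They vanish on $\Omega$. By \eqref{leibniz},
\begin{equation}\label{rep}
\sigma(a,b)=L_1(a\,\partial_xb)+L_2(a\,\partial_yb)
\end{equation}
for every polynomial $b$ in $x$ and $y$. Approximation in $C^2$ on $\supp\chi$ extends \eqref{rep} to all smooth $b$.

If $b$ is a test function and $a=1$ near $\supp b$, then $\sigma(a,b)=-\sigma(b,1)=0$. So \eqref{rep} shows that $\partial_xL_1+\partial_yL_2=0$. Hence $(L_1,L_2)=(\partial_ym,-\partial_xm)$ for some distribution $m$. Since $\Delta m\in H^{-2}_{\rm loc}$, we have $m\in L^2_{\rm loc}$. Now $m$ is constant on the connected open set $\Omega$, which has full measure. Therefore $m$ is constant, and $L_1=L_2=0$.
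\end{proof}

\subsection{Proof of Theorem \ref{HS}}
We need one classical fact about the Ahlfors function (see \cite{Fi}). We include its short proof.

\begin{lemma}\label{ahlfors}
If $\Omega$ is not Liouville, there is a holomorphic map $\phi:\Omega\to\D$ such that $\D\setminus\phi(\Omega)$ has area zero.
\end{lemma}

\begin{proof}
Choose a point $a$ at which some bounded holomorphic function has nonzero derivative. Let $\phi$ maximize $|\phi'(a)|$ among the holomorphic maps $\Omega\to\D$ that vanish at $a$. Suppose that $\phi$ omits a compact set $X\subset\D$ of positive area $|X|$. Put
$$g(\zeta):=\int_X\frac{w}{w-\zeta}\,dA(w),\qquad u(\zeta):=g(\zeta)-\overline{g(1/\bar\zeta)} .$$
The function $u$ is bounded and holomorphic on $\D\setminus X$, and $u(0)=|X|$. It is holomorphic near the unit circle and purely imaginary on it. So ${\rm Re}\,u(\zeta)\le C(1-|\zeta|)$ on $\D\setminus X$ for some $C>0$. Since $te^{1-t}<1$ for $0\le t<1$, the function $\phi\exp(u\circ\phi/C)$ maps $\Omega$ into $\D$. Its derivative at $a$ is $\phi'(a)e^{|X|/C}$, which contradicts the choice of $\phi$.
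\end{proof}

\begin{proof}[Proof of Theorem \ref{HS}]
$(1)\Rightarrow(3)$. By symmetry we may assume that $H_f\in S^2$. Proposition \ref{transfer} with $p=2$ shows that $f\in\mathcal D$ and $\nabla F\in L^2(\C)$.

Since $F$ is bounded, logarithmic cut-offs and mollification give $F_k\in C_c^\infty(\C)$ with $\nabla F_k\to\nabla F$ in $L^2(\C)$. By Fubini's theorem and \eqref{dec1}, $f-F\in L^2(d\lambda)$. Let $u_k$ be the product of $f-F$ with the indicator of the $k$-th set in a compact exhaustion of $\Omega$, and put $f_k:=F_k+u_k$. By \eqref{seminorm}, $[f-f_k]\to0$.

We have $\sigma(\bar f_k,f_k)=0$ by Lemma \ref{vanishing}, because $u_k$ has compact support in $\Omega$. Now \eqref{sigma} gives $\sigma(\bar f,f)=0$, which is (3).

$(3)\Rightarrow(2)$ is immediate.

$(2)\Rightarrow(1)$. Suppose that $\Omega$ is not Liouville, and let $\phi$ be as in Lemma \ref{ahlfors}. Choose $b\in H^\infty(\D)$ with infinite Dirichlet integral, for example $b(\zeta)=\sum_{k\ge1}k^{-2}\zeta^{2^k}$. The function $f:=b\circ\phi$ is bounded and holomorphic, and
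$$\int_\Omega|f'|^2dA\ge\int_{\phi(\Omega)}|b'|^2dA=\infty .$$
By \eqref{holo}, $H_f=0$ and $H_{\bar f}\notin S^2$.
\end{proof}

\section{Compactness}\label{seccompact}
In the situation of Definition \ref{limitdef}, write $\Phi_k(\zeta):=z_k+\tau(z_k)\zeta$. Let $X\subset\Omega_\infty$ be compact. Its points can be joined to $0$ by paths of bounded length on which $\tau_\infty$ is bounded below. For large $k$, it follows that $\Phi_k(X)\subset\Omega$, and that $\Phi_k(X)$ lies within a bounded distance of $z_k$ in the metric $|dz|/\tau$. Balls of this metric are relatively compact. Hence
\begin{equation}\label{escape}
\Phi_k(X)\ \text{eventually leaves every compact subset of }\Omega .
\end{equation}
Note also that $\D\subset\Omega_\infty$, since $\tau_\infty(\zeta)\ge1-|\zeta|$.

\begin{proof}[Proof of Theorem \ref{compact}]
$(1)\Rightarrow(2)$. Suppose that $H_f$ is compact and $H_{\bar f}$ is not. By Proposition \ref{kyfan}, there are points $z_k\to\partial_\infty\Omega$ with $G_{r/2}(\bar f)(z_k)\ge c>0$. After passing to a subsequence, we may assume that they define a limit domain $\Omega_\infty$.

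Put $F_k:=F\circ\Phi_k$. By Lemma \ref{decomposition}, $|F_k|+\tau_k|\nabla F_k|\lesssim\|f\|_\infty$. So a subsequence converges locally uniformly on $\Omega_\infty$ to a bounded function. Since $G_r(f)\to0$ at $\partial_\infty\Omega$, \eqref{dec1} and \eqref{escape} show that $\db F_k\to0$ in $L^\infty_{\rm loc}(\Omega_\infty)$. The limit is therefore holomorphic, and by (1) it is a constant $a$. Using \eqref{dec1} once more, we get
$$G_{r/2}(\bar f)(z_k)\le M_{r/2}(f-F)(z_k)+\sup_{|\zeta|\le r/2}|F_k(\zeta)-a|\longrightarrow0 .$$
This is a contradiction. The reverse implication in (2) follows by symmetry.

$(2)\Rightarrow(1)$. Suppose that some limit domain $\Omega_\infty$ carries a nonconstant holomorphic function $g$ with $|g|\le1$. Let $\varrho(\zeta)$ be the distance from $0$ to $\zeta$ in the metric $|d\zeta|/\tau_\infty$, and put $\chi_j:=\max(1-\varrho/j,0)$. The function $\chi_j$ is Lipschitz, its support $X_j$ is compact in $\Omega_\infty$, and $\tau_\infty|\nabla\chi_j|\le1/j$. Also $\chi_j\to1$ locally uniformly.

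By \eqref{escape}, we can choose $k_1<k_2<\cdots$ with two properties. The sets $Y_j:=\Phi_{k_j}(X_j)\subset\Omega$ are pairwise disjoint and leave every compact subset of $\Omega$. Moreover, $\tau_{k_j}\le2\tau_\infty$ on $X_j$. Define
$$f:=(\chi_jg)\circ\Phi_{k_j}^{-1}\ \text{ on }Y_j,\qquad f:=0\ \text{ elsewhere}.$$
Then $f$ is locally Lipschitz, $|f|\le1$, and $\tau|\db f|\le2/j$ on $Y_j$. So $M_r(\tau\db f)\to0$ at $\partial_\infty\Omega$. By \eqref{domination} and Lemma \ref{embedding}, $H_f$ is compact.

On the other hand, $\Phi_{k_j}$ maps $D(0,r)$ onto $D_r(z_{k_j})$, and $f\circ\Phi_{k_j}\to g$ uniformly on $D(0,r)$. Hence
$$\lim_{j\to\infty}G_r(\bar f)(z_{k_j})=\inf_{h\in{\rm Hol}(D(0,r))}\Big(\fint_{D(0,r)}|\bar g-h|^2dA\Big)^{1/2}.$$
The right side is positive because $g$ is not constant. By Proposition \ref{kyfan}, $H_{\bar f}$ is not compact.
\end{proof}

\section{Singular values on complements of regular sets}\label{secregular}
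In this section $E$ is $d$-regular with $0<d<2$. Then $E$ is uniformly perfect, so $\omega\equiv1$ is admissible with $\tau=\delta$. Inside a disc $D$ of radius $s$, the set $E$ can be covered by $O((s/t)^d)$ discs of radius $t\le s$. Hence
\begin{equation}\label{neighborhood}
|\{z\in D:\delta(z)<t\}|\lesssim t^{2-d}s^d,\qquad0<t\le s .
\end{equation}

\begin{lemma}\label{Ap}
If $d\le1$, then $\delta^{p-2}\in A_p(\C)$ for every $1<p<\infty$.
\end{lemma}

\begin{proof}
Let $D$ be a disc of radius $s$. If $\dist(D,E)\ge s$, then $\delta$ is comparable to a constant on $D$. Otherwise $\delta\lesssim s$ on $D$, and \eqref{neighborhood} gives $\fint_D\delta^\kappa dA\lesssim s^\kappa$ for every $\kappa>-1$. We apply this with $\kappa=p-2$ and with $\kappa=(2-p)/(p-1)$.
\end{proof}

\begin{lemma}\label{besov}
If $\Omega$ is not Liouville and $1<p<\infty$, then some $f\in H^\infty(\Omega)$ satisfies $\int_\Omega|f'|^p\delta^{p-2}dA=\infty$.
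\end{lemma}

\begin{proof}
Some compact set $E_0\subset E$ has $\gamma(E_0)>0$, and so $d\ge1$. Call a disc $D(x,s)$ with $x\in E$ \emph{good} if $\gamma(E\cap\overline{D(x,s)})\ge c_0s$. We claim that $c_0>0$ can be chosen so that, for all $M$ and $L$, there are $M$ good discs of a common radius $s$ whose centers are at mutual distance at least $Ls$.

If $d>1$, the restriction of $\mathcal H^d$ to $E\cap\overline{D(x,s)}$ has mass comparable to $s^d$, and its Cauchy transform is bounded by $Cs^{d-1}$. So all discs are good when $c_0$ is small. If $d=1$, cover $E_0$ by $O(1/s)$ discs of radius $s$ with $s$-separated centers in $E_0$, and let $N_s$ of them be good. Semiadditivity gives $\gamma(E_0)\lesssim c_0+sN_s$. For small $c_0$, it follows that $N_s\to\infty$ as $s\to0$. Each center has only $O(L^2)$ other centers within distance $Ls$, so the claim follows.

For each of the $M$ discs, choose $g_j$ holomorphic off $E\cap\overline{D(x_j,s)}$ with $|g_j|\le1$, $g_j(\infty)=0$ and $|g_j'(\infty)|\ge c_0s/2$. For $|z-x_j|\ge2s$ we have
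$$|g_j(z)|\le\frac s{|z-x_j|},\qquad g_j'(z)=-\frac{g_j'(\infty)}{(z-x_j)^2}+O\Big(\frac{s^2}{|z-x_j|^3}\Big).$$
So there is $R$, depending only on $c_0$, such that $|g_j'|\gtrsim1/s$ on the annulus $A_j:=\{Rs<|z-x_j|<2Rs\}$. By \eqref{neighborhood}, $\delta\asymp s$ on at least half of $A_j$.

Take $L$ large in terms of $M$ and $R$, and put $g:=\sum_jg_j$. Then the annuli are disjoint, $|g|\le2$ on $\Omega$, and $|g'|\gtrsim1/s$ on each $A_j$. Thus $\int_\Omega|g'|^p\delta^{p-2}dA\gtrsim M$, with a constant independent of $M$. By the closed graph theorem, differentiation does not map $H^\infty(\Omega)$ into $L^p(\delta^{p-2}dA)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Condition (3) is equivalent to the Liouville property. For $d\le1$ this follows from Section \ref{capacity} and Lemma \ref{removable}. For $d>1$, the Cauchy transforms in the proof of Lemma \ref{besov} show that $\Omega$ is not Liouville.

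Now $(3)\Rightarrow(2)$ follows from Lemma \ref{Ap} and Proposition \ref{transfer}. The implication $(2)\Rightarrow(1)$ is immediate, and $(1)\Rightarrow(3)$ follows from Lemma \ref{besov} and \eqref{holo}.

It remains to prove \eqref{decay}. Suppose that $s_n(H_f)\lesssim1/\rho(n)$. Since $\beta<1$, Proposition \ref{kyfan} gives
\begin{equation}\label{Gstar}
t\,G_r(f)^*(t)\le\int_0^tG_r(f)^*(x)\,dx\lesssim\frac t{\rho(t)},\qquad t>0.
\end{equation}
By \eqref{dec1}, the function $u:=\delta\,\db F$ satisfies $u^*\lesssim1/\rho$. Choose $1<p<1/\beta$ and $q>1/\alpha$. Then $H_f\in S^q$, so Proposition \ref{transfer} gives $\delta\,\partial F=Tu$, where $Tu:=\delta\,\mathcal B(u/\delta)$. By Lemma \ref{Ap}, $T$ is bounded on $L^p(d\lambda)$ and on $L^q(d\lambda)$.

Fix $n$. Write $u=u_1+u_2$, where $u_1$ is the restriction of $u$ to $\{|u|>u^*(n)\}$. The assumptions on $\rho$ give
$$\|u_1\|_{L^p(d\lambda)}\lesssim\frac{n^{1/p}}{\rho(n)},\qquad\|u_2\|_{L^q(d\lambda)}\lesssim\frac{n^{1/q}}{\rho(n)} .$$
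We combine Proposition \ref{kyfan}, \eqref{dec2}, \eqref{Gstar} and H\"older's inequality:
\begin{align*}
n\,s_n(H_{\bar f})&\lesssim\int_0^nG_{r/4}(\bar f)^*(x)\,dx\\
&\lesssim\frac n{\rho(n)}+n^{1-1/p}\|Tu_1\|_{L^p(d\lambda)}+n^{1-1/q}\|Tu_2\|_{L^q(d\lambda)}\lesssim\frac n{\rho(n)} .
\end{align*}
The converse follows by symmetry.
\end{proof}

\section{Independence of the two criteria}\label{secexamples}
Let $\mathcal C\subset[0,1]$ be the middle-thirds Cantor set, and let $d_0=\log2/\log3$. We use the following observation for $\tau=\delta$. Suppose that, for each $R$ and all large $k$, the set $\Phi_k^{-1}(E)\cap D(0,R)$ can be covered by $C_R\,\varepsilon^{-d_0}$ discs of radius $\varepsilon$, for every $\varepsilon\in(0,1)$. Since $\tau_k$ is the distance to $\Phi_k^{-1}(E)$, the zero set of $\tau_\infty$ has the same covering property. It therefore has length zero, and $\Omega_\infty$ is Liouville.

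\begin{proof}[Proof of Corollary \ref{independent}]
(1) Let $E:=\mathbb Z+\mathcal C$. This set is uniformly perfect and has length zero. So $\Omega=\C\setminus E$ is a Liouville domain, and (B) holds by Theorem \ref{HS}. For $z_k=ik$ we have $\tau_\infty(\zeta)=|1+{\rm Im}\,\zeta|$. The limit domain is a half-plane, so (A) fails by Theorem \ref{compact}.

For the weighted example, take $\Omega=\C$, $\tau(z)=1+|{\rm Im}\,z|$ and $\Delta\varphi=\tau^{-2}$. The points $z_k=ik$ give the same limit domain.

(2) Let $S$ be the open unit square. Take a Whitney decomposition of $S$ into dyadic squares $Q$ with side $\ell(Q)\asymp\dist(Q,\partial S)$. Cut each $Q$ into squares $q$ of side $\ell(Q)^2$. Thus
\begin{equation}\label{side}
\ell(q)\asymp\dist(z,\partial S)^2\qquad\text{for }z\in q .
\end{equation}
At the center of each $q$ place a copy $\mathcal C_q$ of $\mathcal C$ of diameter $\ell(q)/2$, and put $\Omega:=S\setminus\bigcup_q\mathcal C_q$. The removed set is relatively closed and has length zero, so $\Omega$ is a bounded domain.

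We check that $E=\C\setminus\Omega$ is uniformly perfect. Given $x\in E$ and $s>0$, it suffices to find a point of $E$ at a distance comparable to $s$ from $x$. This is clear if $x\notin S$, or if $x\in\mathcal C_q$ and $s\le\ell(q)$. Let $x\in\mathcal C_q$ and $s>\ell(q)$, and take $z$ with $|z-x|=s$. If $z\notin S$, we are done. Otherwise $z$ lies in a square $q'$, and $\ell(q')\lesssim s$ by \eqref{side}. All points of $\mathcal C_{q'}$ are then within distance $Cs$ of $x$. One of them is at distance at least $\max(\ell(q')/4,\,s-2\ell(q'))\gtrsim s$.

Now let $z_k\to\partial_\infty\Omega$, with $z_k\in q_k$. Then $\delta(z_k)\to0$ and $\delta(z_k)\le\ell(q_k)$. By \eqref{side}, $\delta(z_k)/\dist(z_k,\partial S)\to0$. So for fixed $R$ and large $k$, the disc $D(z_k,R\delta(z_k))$ lies in $S$ and meets $O_R(1)$ squares $q$, all with $\ell(q)\gtrsim\delta(z_k)$. The observation above applies, and every limit domain is Liouville. Hence (A) holds by Theorem \ref{compact}. Since $\Omega$ is bounded, (B) fails by Theorem \ref{HS}.

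(3) Let $E:=\bigcup_{k\ge0}3^k\mathcal C$. This set is $d_0$-regular, so (B) and (C) hold on $A^2(\C\setminus E)$ by Theorem \ref{regular}. Regularity also gives the covering property in the observation above, so (A) holds by Theorem \ref{compact}. The space is infinite-dimensional because, by (W1), $\int_\Omega K(z,z)\,dA(z)\asymp\lambda(\Omega)=\infty$.
\end{proof}

\end{document}
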